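\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\gl}{\mathfrak{gl}_r}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{A short proof of Dinar's theorem on Adler-Gelfand-Dickey brackets
and logarithmic Dubrovin-Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinar showed that the second unconstrained Adler-Gelfand-Dickey bracket belongs
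to a bihamiltonian structure whose leading term gives a logarithmic
Dubrovin-Frobenius manifold. We give a short proof for every rank. The
bihamiltonian structure follows from a degree count and an evaluation at roots
of unity. The potential is then read off from the leading term, and the WDVV
equations follow from a linear relation among the multiplication operators.
\end{abstract}

{\small\noindent{\bf Mathematics Subject Classification (2020).}
37K25, 37K30, 53D45, 17B80, 13A50.}

\section{Introduction}

Two compatible local Poisson brackets with nondegenerate dispersionless limits
determine a flat pencil of metrics, and such pencils are a basic source of
Dubrovin-Frobenius manifolds \cite{DuRev,DFP}. For the two Adler-Gelfand-Dickey
(AGD) brackets on the operators
\[
D^r+v^1(x)D^{r-1}+\dots+v^r(x),\qquad D=\frac{d}{dx},
\]
this construction fails, because the first bracket has a degenerate leading term.
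Dinar \cite{Dinar} found another partner for the second bracket, for which it
succeeds. Our purpose is to simplify the proof of his result.

To state it, let $r\geq2$ and put $n=r-1$. In terms of the matrix units
$\epsilon_{i,j}$ of $\gl$, let
\[
L_2=\sum_{i=1}^{n}\epsilon_{i,i+1},\qquad
f=\sum_{i=1}^{n}i(r-i)\epsilon_{i+1,i},\qquad
Q=L_2+\ker\operatorname{ad}_f .
\]
Drinfeld-Sokolov reduction realizes the second AGD bracket as a bracket $\B_2$ on
the loop space $\Q$ of $Q$. The functions $z^i(g)=\frac1i\Tr g^i$, $1\le i\le r$,
are coordinates on $Q$. For $r\geq3$, choose a root $\alpha$ of
\begin{equation}\label{alpha}
r\alpha^2+2n\alpha+n=0 .
\end{equation}
Then $(n+r\alpha)^2=-n\neq0$, and we can define
\begin{equation}\label{scoord}
s^i=z^i\quad(i<r),\qquad s^r=\frac{n}{n+r\alpha}\,(z^r+\alpha z^1z^n).
\end{equation}
For $r=2$ we take $s^i=z^i$, as in \cite{Dinar}.

The result is the following. The bracket $\B_2$ is at most linear in $s^n(x)$, and
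$\B_1=\Lie_{\partial_{s^n(x)}}\B_2$ is a Poisson bracket compatible with it. The
pair has a dispersionless limit, which is a flat pencil of metrics
(Theorem \ref{biham}). This pencil is that of a Dubrovin-Frobenius manifold whose
potential is a polynomial plus $\frac1{2n}(t^r)^2\log t^r$ (Theorem \ref{frob}).
The same structure arises on the orbit space $\C^r/S_r$ (Theorem \ref{orbit}).
Together with Proposition \ref{flat}, these statements cover Theorems 8.1, 8.2,
9.2 and 10.1 and Proposition 9.1 of \cite{Dinar}.

The proof of linearity in \cite{Dinar} occupies Sections 4--8. A degree count
isolates one possible quadratic term. Its coefficient and the antidiagonal entries
of the metric are then found by solving the gauge fixing equations to second
order, computing structure constants in a basis adapted to an
$\mathfrak{sl}_2$-triple, and changing coordinates twice. We keep the degree count
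and replace all these computations by an evaluation at the single matrix in $Q$
whose eigenvalues are $0$ and the $n$-th roots of unity. There \eqref{alpha}
appears as the sum of squares $n(1+\alpha)^2+\alpha^2=0$. To do this we start from
the Miura formula for the metric, which \cite[Section 10]{Dinar} derives after the
main construction. The choice of the point imitates the use of an eigenvector of a
Coxeter element to show that the Saito metric is nondegenerate \cite{DCG,SYS}.

Dubrovin's reconstruction theorem \cite{DFP} does not apply to the resulting
pencil, since his formula for multiplication by $dt^j$ requires division by $j-1$.
Arsie, Lorenzoni, Mencattini and Moroni \cite{ALMM}, and then Wu and Zuo
\cite{WuZuo}, dealt with this for closely related pencils by adding a structure
constant proportional to $1/t^r$. The proof in \cite{Dinar} outlines their method
and omits the verification of associativity. We follow the same scheme and claim
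no novelty for its ingredients, but we give a complete argument in three short
lemmas and use no result of those papers. Associativity comes down to the fact
that the missing multiplication operator is a linear combination of operators
already known to commute.

Section 2 fixes the terminology, and Section 3 recalls the reduction and the Miura
map. The results we quote are the classical Theorems \ref{DN} and \ref{DS} and
Kostant's theorem on the coordinates $z^i$. We construct the bihamiltonian
structure in Section 4 and the potential in Section 5. Section 6 treats the orbit
space, and Section 7 comments on related work.

We work over $\C$. An index occurring both as a superscript and as a subscript is
summed from $1$ to $r$.

\section{Local Poisson brackets and Dubrovin-Frobenius manifolds}

We consider local Poisson brackets for which $\{u^i(x),u^j(y)\}$ is a finite sum
of terms $T\,\delta^{(\ell)}(x-y)$, where $T$ is a monomial in the $u^k(x)$ and
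their $x$-derivatives. The \emph{order} of such a term is $\ell$ plus the number
of $x$-derivatives in $T$. The bracket \emph{admits a dispersionless limit} if it
has no terms of order zero and its part of order one,
\begin{equation}\label{hydro}
\Om^{ij}(u(x))\,\delta'(x-y)+\Ga^{ij}_k(u(x))\,u^k_x\,\delta(x-y),
\end{equation}
is nonzero. The lowest order part of the Jacobi identity then shows that
\eqref{hydro} is itself a Poisson bracket.

\begin{theorem}[Dubrovin-Novikov \cite{DN}]\label{DN}
If \eqref{hydro} is a Poisson bracket and $\det\Om\not\equiv0$, then $\Om$ is a
flat contravariant metric where it is nondegenerate, and $\Ga^{ij}_k$ are the
contravariant Christoffel symbols of its Levi-Civita connection. In particular,
\begin{align}
\Om^{im}\Ga^{jk}_m&=\Om^{jm}\Ga^{ik}_m,\label{torsion}\\
\Om^{im}\big(\partial_m\Ga^{jk}_l-\partial_l\Ga^{jk}_m\big)
&=\Ga^{ij}_m\Ga^{mk}_l-\Ga^{ik}_m\Ga^{mj}_l.\label{curvature}
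\end{align}
\end{theorem}

Two Poisson brackets $\B_2,\B_1$ are \emph{compatible} if $\B_2+\mu\B_1$ is
Poisson for every $\mu\in\C$. Two flat metrics $\Om_2,\Om_1$ with symbols
$\Ga_2,\Ga_1$ form a \emph{flat pencil} if every $\Om_2+\mu\Om_1$ is flat with
symbols $\Ga_2+\mu\Ga_1$.

We describe Dubrovin-Frobenius manifolds by their potentials \cite{DuRev}. Let
$\Om_1^{ij}$ be a constant metric in coordinates $t^1,\dots,t^r$. For a function
$\F$ with single-valued holomorphic third derivatives, put
\begin{equation}\label{constants}
C^{ij}_k=\Om_1^{il}\Om_1^{jm}\,\partial_l\partial_m\partial_k\F .
\end{equation}
Then $\F$ is the \emph{potential} of a Dubrovin-Frobenius manifold with product
$dt^i\cdot dt^j=C^{ij}_k\,dt^k$, identity vector field $\partial_n$ and Euler
field $E=\sum_i d_it^i\partial_i$, $d_n=1$, if
\begin{equation}\label{axioms}
C^{ij}_n=\Om_1^{ij},\qquad C^{ij}_mC^{mk}_l=C^{ik}_mC^{mj}_l,
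\end{equation}
and $E\F$ is a constant multiple of $\F$ up to a quadratic polynomial. The second
condition in \eqref{axioms} is the system of WDVV equations. The
\emph{intersection form} is $E^kC^{ij}_k$.

\section{Drinfeld-Sokolov reduction}

By Kostant's theorem \cite{Kostant}, $(z^1,\dots,z^r):Q\to\C^r$ is an isomorphism
of algebraic varieties. We therefore regard polynomials on $Q$ as symmetric
polynomials in the eigenvalues $p_1,\dots,p_r$, so that $z^i=\frac1i\sum_ap_a^i$.
We set $\deg p_a=\deg\partial_x=1$. Coordinates $u^1,\dots,u^r$ on $Q$ are called
\emph{graded} if $u^i$ is homogeneous of degree $i$ and equals a nonzero multiple
of $z^i$ plus a polynomial in $z^1,\dots,z^{i-1}$. The coordinates $s^i$ are
graded.

The next theorem collects the definition of $\B_2$ and its standard properties.
Part (3) goes back to Kupershmidt and Wilson \cite{KW}.

\begin{theorem}[Drinfeld-Sokolov {\cite[Section 3]{DS}}]\label{DS}
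Let $B(x)$ be a loop of lower triangular matrices.
\begin{enumerate}
\item A unique loop $N$ of lower unitriangular matrices conjugates
$\partial_x+L_2+B$ to an operator $\partial_x+g$ with $g\in\Q$. The entries of $N$
and $g$ are differential polynomials in those of $B$. If $\deg B_{ij}=i-j+1$, then
$g_{ij}$ is homogeneous of degree $i-j+1$.
\item The bracket
$\{\mathcal F,\mathcal G\}=\int\Tr\big(\delta\mathcal F\,
[\partial_x+L_2+B,\delta\mathcal G]\big)\,dx$ of gauge invariant functionals
defines a local Poisson bracket $\B_2$ on $\Q$ with differential polynomial
coefficients. It is isomorphic to the second AGD bracket.
\item The Miura map $\Phi:p\mapsto g$, given by
$B=\operatorname{diag}(p_1,\dots,p_r)$, is a Poisson map from
$\{p_a(x),p_b(y)\}=\delta_{ab}\,\delta'(x-y)$ to $\B_2$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{miura}
In graded coordinates, every term $T\delta^{(\ell)}(x-y)$ of
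$\{u^i(x),u^j(y)\}_2$ satisfies $\deg T+\ell=i+j-1$. Moreover, $\B_2$ admits a
dispersionless limit, given by
\begin{equation}\label{free}
\Om_2^{ij}=\sum_a\frac{\partial u^i}{\partial p_a}\frac{\partial u^j}{\partial p_a},
\qquad
\Ga^{ij}_{2,k}\,du^k=\sum_a\frac{\partial u^i}{\partial p_a}\;
d\Big(\frac{\partial u^j}{\partial p_a}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The differential polynomial $\Phi^*u^i$ has degree $i$. If $p$ is constant, so is
$N$, and then $g$ has eigenvalues $p_a$. Hence $\Phi^*u^i$ equals $u^i(p)$ plus
terms containing $x$-derivatives. The map $p\mapsto u(p)$ is locally invertible at
generic points, so substituting $u=u(p)$ kills no nonzero differential polynomial.
It follows that $\Phi^*$ is injective and acts on lowest order parts by this
substitution.

It therefore suffices to expand $\{\Phi^*u^i(x),\Phi^*u^j(y)\}$ by the Leibniz
rule. Each term has $\deg T+\ell=(i-1)+(j-1)+1$ and order at least one. The part
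of order one is
\[
\sum_a\frac{\partial u^i}{\partial p_a}(x)\,
\frac{\partial u^j}{\partial p_a}(y)\,\delta'(x-y).
\]
Since $h(y)\delta'(x-y)=h(x)\delta'(x-y)+h_x\delta(x-y)$, this gives \eqref{free}.
\end{proof}

\begin{corollary}\label{vir}
In graded coordinates with $u^1=z^1$ and $u^2=z^2$,
\begin{equation}\label{walg}
\Om_2^{11}=r,\qquad \Om_2^{2j}=ju^j,\qquad \Ga^{2j}_{2,k}=(j-1)\delta^j_k .
\end{equation}
\end{corollary}

\begin{proof}
Insert $\partial z^1/\partial p_a=1$ and $\partial z^2/\partial p_a=p_a$ in
\eqref{free} and use Euler's identity.
\end{proof}

\section{A bihamiltonian structure on $\Q$}

In this section we use the coordinates $s^i$. The following lemma contains the
only computation that involves $\alpha$.

\begin{lemma}\label{roots}
The coefficient of $(s^n)^2$ in $\Om_2^{rr}$ is zero. For every $i$, the
coefficient of $s^n$ in $\Om_2^{i,r+1-i}$ is $n$.
\end{lemma}

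\begin{proof}
For $r=2$ this follows from \eqref{walg}, so let $r\geq3$. The entries in question
have degrees $2n$ and $n$. Hence the required coefficients are their values at the
point where $s^n=1$ and all other $s^i$ vanish. This point has eigenvalues
\[
p=(1,\omega,\dots,\omega^{n-1},0),\qquad
\omega\ \text{a primitive $n$-th root of unity},
\]
because $n$ is the only multiple of $n$ among $1,\dots,r$. At this point
\[
\frac{\partial s^i}{\partial p_a}=p_a^{i-1}\quad(i<r),\qquad
\frac{\partial s^r}{\partial p_a}=\frac{n}{n+r\alpha}\,(p_a^n+\alpha),
\]
and $(p_1^n,\dots,p_r^n)=(1,\dots,1,0)$. By \eqref{free}, $\Om_2^{rr}$ is a
multiple of
\[
\sum_a(p_a^n+\alpha)^2=n(1+\alpha)^2+\alpha^2=r\alpha^2+2n\alpha+n=0 .
\]
Likewise $\Om_2^{1r}=\frac{n}{n+r\alpha}\sum_a(p_a^n+\alpha)=n$, and
$\Om_2^{i,r+1-i}=\sum_ap_a^n=n$ for $1<i<r$.
\end{proof}

\begin{theorem}\label{biham}
In the coordinates $s^i$, the bracket $\B_2$ satisfies \eqref{walg} and is at most
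linear in $s^n(x)$ and its derivatives jointly. The Lie derivative
$\B_1=\Lie_{\partial_{s^n(x)}}\B_2$ is a local Poisson bracket compatible with
$\B_2$. Both brackets admit dispersionless limits, and $\Om_2$ and
$\Om_1=\partial_{s^n}\Om_2$ form a flat pencil of metrics. Moreover,
\begin{equation}\label{anti}
\Om_1^{ij}=0\quad(i+j<r+1),\qquad \Om_1^{ij}=n\quad(i+j=r+1).
\end{equation}
\end{theorem}

\begin{proof}
Corollary \ref{vir} gives \eqref{walg}. Suppose that a term
$T\delta^{(\ell)}$ of $\{s^i(x),s^j(y)\}_2$ has order $k$ and contains two factors
from $s^n,s^n_x,s^n_{xx},\dots$. By Proposition \ref{miura}, $k\geq1$ and
\[
2r-1\geq i+j-1=\deg T+\ell\geq 2n+k\geq 2r-1 .
\]
So $i=j=r$, $k=1$, and the term is a constant multiple of $(s^n)^2\delta'$ or
$s^ns^n_x\delta$. By \eqref{free}, the part of order one of
$\{s^r(x),s^r(y)\}_2$ is $\Om_2^{rr}\delta'+\frac12(\Om_2^{rr})_x\delta$, so
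Lemma \ref{roots} excludes both terms. This proves linearity.

Consequently, the translation $s^n\mapsto s^n+\mu$ turns $\B_2$ into
$\B_2+\mu\B_1$, which is thus Poisson for all $\mu$. The coefficient of $\mu^2$ in
its Jacobi identity is the Jacobi identity of $\B_1$. Like $\B_2$, the bracket
$\B_1$ has no terms of order zero.

Since $\deg\Om_1^{ij}=i+j-r-1$, Lemma \ref{roots} gives \eqref{anti}. Hence
$\det\Om_1=\pm n^r$. Also $\det(\Om_2+\mu\Om_1)\not\equiv0$, since it is a
translate of $\det\Om_2=\det(\partial s^i/\partial p_a)^2$. Theorem \ref{DN},
applied to the limits of $\B_1$ and $\B_2+\mu\B_1$, shows that the pencil is flat.
\end{proof}

\section{Logarithmic Dubrovin-Frobenius manifolds}

Let $e=\partial/\partial s^n$, so that $\Lie_e\Om_2=\Om_1$ and $\Lie_e\Om_1=0$. We
first construct flat coordinates, by the homogeneity argument familiar from
Coxeter groups \cite{DCG,SYS}.

\begin{proposition}\label{flat}
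There are graded coordinates $t^i=s^i+(\text{nonlinear terms})$ such that
\[
\Om_1^{ij}(t)=n\,\delta^{i+j,r+1},\qquad e=\partial/\partial t^n,\qquad
t^1=s^1,\qquad t^2=s^2 .
\]
In particular, \eqref{walg} holds in these coordinates.
\end{proposition}

\begin{proof}
The metric $\Om_1$ is flat and nondegenerate on all of $Q\cong\C^r$. Hence there
is a unique entire function $t^i$ with parallel differential such that $t^i=0$ and
$dt^i=ds^i$ at $s=0$. The products $\Om_1(dt^i,dt^j)$ are constant. Their values
at $s=0$ are $n\delta^{i+j,r+1}$, by \eqref{anti} and because the remaining
entries have positive degree. The dilations $s^i\mapsto\tau^is^i$,
$\tau\in\C^*$, rescale $\Om_1$ and so preserve its connection. By uniqueness they
multiply $t^i$ by $\tau^i$. Thus $t^i$ is a polynomial of degree $i$ with linear
part $s^i$.

The degrees now force $t^1=s^1$, $e(t^i)=\delta^{in}$ for $i<r$, and
\[
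e(t^r)=\beta t^1,\qquad t^2=s^2+\gamma(t^1)^2
\]
for some constants $\beta,\gamma$. From
$0=(\Lie_e\Om_1)(dt^r,dt^r)=-2n\beta$ we get $\beta=0$. Next,
$\Om_2(ds^2,dt^r)=rt^r$ by \eqref{free} and Euler's identity. As $e(s^2)$ is
constant and $e(t^r)=0$, applying $e$ gives $\Om_1(ds^2,dt^r)=0$. Therefore
$0=\Om_1(dt^2,dt^r)=2n\gamma t^1$, and $\gamma=0$.
\end{proof}

From now on all components refer to the coordinates $t^i$. We write
$\partial_i=\partial/\partial t^i$, $\Ga=\Ga_2$, $i^*=r+1-i$, and
\[
E=\frac1n\sum_i i\,t^i\partial_i=\frac1n\sum_ap_a\frac{\partial}{\partial p_a}.
\]
Since $\Om_1$ is constant, $\Ga_1=0$. So \eqref{torsion} and \eqref{curvature}
hold for the pair $(\Om_2+\mu\Om_1,\Ga)$ for every $\mu$. Comparing powers of
$\mu$, we find that the one-forms $\Ga^{ij}=\Ga^{ij}_k\,dt^k$ are closed, and that
\begin{align}
\Om_\nu^{im}\Ga^{jk}_m&=\Om_\nu^{jm}\Ga^{ik}_m\qquad(\nu=1,2),\label{sym}\\
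\Ga^{ij}_m\Ga^{mk}_l&=\Ga^{ik}_m\Ga^{mj}_l .\label{comm}
\end{align}
On the set $t^r\neq0$ we define
\begin{equation}\label{H}
H^{11}=n\log t^r,\qquad
H^{ij}=\frac{n}{i+j-2}\,\Om_2^{ij}\quad(i+j>2),\qquad
C^{ij}_k=\partial_kH^{ij}.
\end{equation}

\begin{lemma}\label{three}
For all $i,j,k$,
\[
\Ga^{ij}_k=\frac{j-1}{n}\,C^{ij}_k,\qquad
E^mC^{ij}_m=\Om_2^{ij},\qquad C^{ij}_n=\Om_1^{ij}.
\]
\end{lemma}

\begin{proof}
For $i=j=1$ we have $\Ga^{11}=0$, $E(H^{11})=r$ and $\partial_nH^{11}=0$, as
required. Let $i+j>2$. By \eqref{free}, the closed form $\Ga^{ij}$ has degree
$i+j-2$, and its contraction with $nE$ is $(j-1)\Om_2^{ij}$. Cartan's formula
gives $(i+j-2)\Ga^{ij}=(j-1)\,d\Om_2^{ij}$, which is the first identity. The
second is Euler's identity for $\Om_2^{ij}$. The third holds because
$\partial_n\Om_2^{ij}=\Om_1^{ij}$ vanishes unless $i+j-2=n$.
\end{proof}

\begin{lemma}\label{symmetric}
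The expression $c^{ijk}=\Om_1^{im}C^{jk}_m=n\,\partial_{i^*}H^{jk}$ is symmetric
in $i,j,k$.
\end{lemma}

\begin{proof}
It is symmetric in $j,k$. If $k\neq1$, it is symmetric in $i,j$ by \eqref{sym} and
Lemma \ref{three}. It remains to show $c^{ij1}=c^{ji1}$ for $i<j$. If $i>1$, then
$c^{ij1}=c^{i1j}=c^{1ij}$, and in the same way $c^{ji1}=c^{1ji}=c^{1ij}$. If
$i=1$, both sides vanish: $H^{j1}$ has degree $j-1<r$ and so does not involve
$t^r$, while $H^{11}$ involves only $t^r$.
\end{proof}

Let $C^j$ be the matrix with entry $C^{ij}_k$ in row $i$ and column $k$. The WDVV
equations in \eqref{axioms} say that these matrices commute.

\begin{lemma}\label{wdvv}
The matrices $C^1,\dots,C^r$ commute with each other.
\end{lemma}

\begin{proof}
By \eqref{comm} and Lemma \ref{three}, $C^2,\dots,C^r$ commute. Let $k\geq2$.
Equation \eqref{sym} says that $C^k\Om_\nu=\Om_\nu(C^k)^{\mathsf T}$ for
$\nu=1,2$, so $C^k$ commutes with $U=\Om_2\Om_1^{-1}$. Define $E_j$ by
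$E^m=E_j\Om_1^{jm}$. Lemmas \ref{three} and \ref{symmetric} give
$\Om_2^{il}=E_jc^{jil}=E_jc^{lij}=(E_jC^j\Om_1)^{il}$, that is,
\[
U=E_1C^1+E_2C^2+\dots+E_rC^r,\qquad E_1=\frac{r}{n^2}\,t^r\neq0 .
\]
Thus $C^1$ is a linear combination of $U,C^2,\dots,C^r$, and it commutes with
$C^k$.
\end{proof}

\begin{theorem}\label{frob}
The set $Q\setminus\{t^r=0\}$ is a Dubrovin-Frobenius manifold with flat metric
$\Om_1$, intersection form $\Om_2$, identity $e=\partial_n$ and Euler field $E$.
Its potential is
\begin{equation}\label{potential}
\F=\frac{t^2\,(t^n)^2}{n(2+4\delta_{r,3})}
+\frac{t^n}{2n}\sum_{i\neq2,n}t^it^{r+1-i}
+\frac1{2n}(t^r)^2\log t^r+G,
\end{equation}
where $G$ is a quasihomogeneous polynomial of degree $2r$ which does not involve
$t^n$. It satisfies
\begin{equation}\label{euler}
E\F=\frac{2r}{n}\,\F+\frac{r}{2n^2}(t^r)^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{symmetric}, $c_{ijk}=n^{-2}\partial_iH^{j^*k^*}$ is symmetric in its
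three indices. Hence $\partial_lc_{ijk}$, being symmetric in $l,i$, is symmetric
in all four. Each $c_{ijk}$ is a polynomial of degree $2r-i-j-k$, except for
\[
c_{rrr}=\frac1{nt^r}=\partial_r^3\Big(\frac1{2n}(t^r)^2\log t^r\Big).
\]
Replacing this component by zero preserves both symmetries. Three applications of
the Poincar\'e lemma then give a polynomial $\F_0$, quasihomogeneous of degree
$2r$, such that $\F=\F_0+\frac1{2n}(t^r)^2\log t^r$ has third derivatives
$c_{ijk}$. This function satisfies \eqref{constants} and \eqref{euler}. Lemmas
\ref{three} and \ref{wdvv} give \eqref{axioms} and show that the intersection form
is $\Om_2$.

Finally, $\partial_n\F$ is a polynomial with second derivatives
$c_{njk}=\frac1n\delta_{j+k,r+1}$. Its degree is $r+1$, so it has no constant or
linear terms. Thus $\partial_n\F=\frac1{2n}\sum_it^it^{r+1-i}$, and integration in
$t^n$ gives \eqref{potential}. The term $4\delta_{r,3}$ accounts for the case
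$n=2$.
\end{proof}

\begin{example}
We write coordinate indices as subscripts here. For $r=2$, equations \eqref{walg}
and \eqref{H} give $H^{11}=\log t_2$, $H^{12}=t_1$ and $H^{22}=t_2$. Hence
$\F=\frac12t_1^2t_2+\frac12t_2^2\log t_2$. For $r=3$ one has
$t_3=s_3-\frac19(1+2\alpha)s_1^3$ and
\[
\Om_2=\begin{pmatrix}3&t_1&t_1^2+2t_2\\ t_1&2t_2&3t_3\\
t_1^2+2t_2&3t_3&4t_1t_3\end{pmatrix},\qquad
H=\begin{pmatrix}2\log t_3&2t_1&t_1^2+2t_2\\ 2t_1&2t_2&2t_3\\
t_1^2+2t_2&2t_3&2t_1t_3\end{pmatrix}.
\]
Hence
$\F=\frac1{12}t_2^3+\frac12t_1t_2t_3+\frac14t_3^2\log t_3+\frac1{12}t_1^3t_3$.
Both potentials agree with those in \cite[Section 9]{Dinar}.
\end{example}

\section{Relation to invariant theory}

Following \cite{Dinar}, we call a Dubrovin-Frobenius structure on an open subset
of an orbit space \emph{natural} if it comes from a flat pencil $(\Om_2,\Om_1)$ in
which $\Om_2$ is induced by the inverse Hessian of a homogeneous invariant
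polynomial.

\begin{theorem}\label{orbit}
Let $S_r$ act on $\C^r$ by permuting the coordinates. A dense open subset of
$\C^r/S_r$ carries a natural logarithmic Dubrovin-Frobenius structure, isomorphic
to that of Theorem \ref{frob}.
\end{theorem}

\begin{proof}
The first $r$ power sums freely generate the ring of symmetric polynomials. Hence
taking eigenvalues is an isomorphism $Q\to\C^r/S_r$. By \eqref{free}, it carries
$\Om_2$ to the metric induced by $\sum_a\partial_{p_a}\otimes\partial_{p_a}$,
which is the inverse Hessian of $\frac12\sum_ap_a^2$. Now apply Theorems
\ref{biham} and \ref{frob}.
\end{proof}

\section{Conclusion and remarks}

The proof of Lemma \ref{roots} explains both constants in \eqref{scoord}. Equation
\eqref{alpha} is necessary as well as sufficient for linearity, and the factor
$n/(n+r\alpha)$ makes the antidiagonal entries of $\Om_1$ equal. Theorem
\ref{frob} also holds at the points of the discriminant $\det\Om_2=0$ with
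$t^r\neq0$, which are removed in \cite{Dinar}.

Our statements correct three misprints in \cite{Dinar}. In its introduction, the
formula for $s^r$ lacks the factor $1/r$ before $\Tr g^r$; we use the definition
in its Theorem 8.1. In its Theorem 9.2, the sum in the potential lacks the factor
$t^{r-1}$, which homogeneity requires. In the same theorem the removed
hypersurface is printed as $t^1=0$, whereas the third derivatives of the potential
have their pole at $t^r=0$. The potentials in the examples of \cite{Dinar} have
the form \eqref{potential}.

For $r\geq3$, the linear forms $q_a=p_a-(1+\alpha)z^1$ satisfy
\[
\Om_2(dq_a,dq_b)=\delta_{ab}-2(1+\alpha)+r(1+\alpha)^2=\delta_{ab}-1 .
\]
Up to sign, this is the invariant metric from which Wu and Zuo \cite{WuZuo} start.
Ma and Zuo \cite{MaZuo} identified the manifolds of \cite{ALMM} with those of the
constrained KP hierarchy \cite{LZZ}, which are given by a rational superpotential
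\cite{AK,DuRev}. The second bracket of that hierarchy is known to be related to a
$W$-algebra together with a $U(1)$ current \cite{BLX,HSY}. These works suggest
another route to Dinar's theorem. It would require matching the coordinates on $Q$
with a pseudodifferential Lax operator, as well as the residue theory of the
superpotential. The proof above needs neither. We have not addressed the
conjecture at the end of \cite{Dinar}, that $(\B_2,\B_1)$ is equivalent to the
bihamiltonian structure of the constrained KP hierarchy.

\end{document}
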